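\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{problem}{Problem}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\title{Concavity Properties of Robin Eigenfunctions on Arbitrary Convex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\pagestyle{plain}

\begin{abstract}
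We study the log-concavity of the first Robin eigenfunction on a bounded convex domain $\Omega\subset\R^n$, with no assumption on the regularity or the curvature of the boundary. If $n=2$, then for every Robin parameter $\alpha>0$ the eigenfunction is strictly log-concave at distance at least $C\alpha^{-1}$ from the boundary, where $C$ is an absolute constant. If $n\geq3$, the same holds at distance at least $C(\Omega)\alpha^{-1/2}$. The exponent $\frac12$ is optimal: on one fixed convex domain, even quasiconcavity fails at distance $\alpha^{-1/2-o(1)}$ for all large $\alpha$. Thus the log-concavity conjectured by Andrews, Clutterbuck and Hauer holds on every convex domain outside a boundary layer, and the optimal width of the layer is different in the plane and in higher dimensions.
\end{abstract}

\maketitle

\noindent\textbf{Keywords.} Robin problem; first eigenfunction; log-concavity; convex domain; boundary layer.

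\noindent\textbf{2020 MSC.} 35E10, 35B40, 35J25, 35P05.

\section{Introduction}

A basic question about an elliptic problem on a convex domain is whether its solution inherits some convexity from the domain. The model result is due to Brascamp and Lieb \cite{BL}: the first Dirichlet eigenfunction of any bounded convex domain is log-concave. Maximum principle proofs were found by Korevaar \cite{Ko} and by Caffarelli and Spruck \cite{CS}, and the constant rank method goes back to Caffarelli and Friedman \cite{CaF}. Andrews and Clutterbuck \cite{AC} obtained a sharp quantitative form, from which they deduced the fundamental gap conjecture.

We consider the Robin problem. Let $\Omega\subset\R^n$, $n\geq2$, be a bounded convex domain with outward unit normal $\nu$, and write $d(x)=\dist(x,\partial\Omega)$. For $\alpha>0$, let $u^\alpha>0$ be the first eigenfunction of
\begin{equation}\label{Robin}
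\begin{cases}
-\Delta u^\alpha=\lambda^\alpha u^\alpha&\text{in }\Omega,\\
\partial_\nu u^\alpha+\alpha u^\alpha=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
understood in the weak sense and normalized by $\max u^\alpha=1$.

Andrews, Clutterbuck and Hauer \cite{ACH} discovered that $u^\alpha$ need not be log-concave when $\alpha$ is small, already in the plane. Since \eqref{Robin} becomes the Dirichlet problem as $\alpha\to\infty$, they made the following conjecture.

\begin{conjecture}[\cite{ACH}]\label{conj}
Every bounded convex domain has a threshold $\alpha_0$ such that $u^\alpha$ is log-concave whenever $\alpha\geq\alpha_0$.
\end{conjecture}

They also asked how the threshold depends on the dimension and on the domain. Crasta and Fragal\`a \cite{CF} confirmed the conjecture for uniformly convex domains of class $C^m$ with $\lfloor m-n/2\rfloor\geq4$. Ye and Zhang recently made the regularity assumption independent of the dimension.

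\begin{theorem}[\cite{YZ}]\label{thm:YZ}
Conjecture \ref{conj} is true for uniformly convex domains of class $C^{3,1}$.
\end{theorem}

Both papers treat the torsion function as well, and Shi, Sun and Zhang \cite{SSZ} have obtained analogues for the $2$-Hessian operator on uniformly convex $C^{3,\gamma}$ domains. These proofs use $C^2$ convergence to the Dirichlet solution up to the boundary. The resulting thresholds degenerate as the domain develops an edge or a flat piece, so nothing passes to a general convex domain by approximation. For arbitrary $\alpha>0$, De Regibus and Grossi \cite{DG} proved that $u^\alpha$ has exactly one critical point, a nondegenerate maximum, on smooth uniformly convex planar domains; see Sakaguchi \cite{Sa} for the torsion function.

Crasta and Fragal\`a asked whether their regularity assumption can be removed. We address their question, and that of \cite{ACH} on the threshold, in the following form.

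\begin{problem}\label{prob}
On an arbitrary bounded convex domain, where is $u^\alpha$ log-concave? How does the answer depend on $\alpha$, on the domain, and on the dimension?
\end{problem}

In the plane, the answer is uniform over all convex domains and all parameters.

\begin{theorem}[Planar domains]\label{thm:plane}
There is an absolute constant $c_*>0$ with the following property. Let $\Omega\subset\R^2$ be a bounded convex domain and let $\alpha>0$. At every point $x\in\Omega$ where $|Du^\alpha(x)|<c_*\alpha u^\alpha(x)$, we have $D^2\log u^\alpha(x)<0$ and
\begin{equation}\label{support}
\log u^\alpha(y)\leq\log u^\alpha(x)+\langle D\log u^\alpha(x),y-x\rangle\qquad\text{for all }y\in\Omega.
\end{equation}
In particular, there is an absolute constant $C_*$ such that
\[
D^2\log u^\alpha<0\qquad\text{in }\{x\in\Omega: d(x)\geq C_*\alpha^{-1}\}.
\]
\end{theorem}

The region $\{|Du^\alpha|<c_*\alpha u^\alpha\}$ is never empty, so the theorem also has content for small $\alpha$. In higher dimensions, we must remove a much wider layer.

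\begin{theorem}[Higher dimensions]\label{thm:high}
Let $\Omega\subset\R^n$, $n\geq3$, be a bounded convex domain. There is a constant $C$, depending only on $n$ and on the inradius and diameter of $\Omega$, such that for every $\alpha>0$,
\[
D^2\log u^\alpha\leq-(\diam\Omega)^{-2}I\qquad\text{in }\{x\in\Omega: d(x)\geq C\alpha^{-1/2}\}.
\]
\end{theorem}

\begin{theorem}[Optimality of the exponent]\label{thm:sharp}
For every $n\geq3$ there is a bounded convex domain $\Omega\subset\R^n$ with the following property. For every $\gamma>\frac12$ and all sufficiently large $\alpha$, the set $\{x\in\Omega:d(x)\geq\alpha^{-\gamma}\}$ contains two points $x^\pm$ such that
\[
u^\alpha\Big(\frac{x^++x^-}2\Big)<u^\alpha(x^+)=u^\alpha(x^-).
\]
In particular, Conjecture \ref{conj} fails for this domain.
\end{theorem}

To compare these statements, let $\mathcal L(\Omega,\alpha)$ be the least $\ell\geq0$ such that $u^\alpha$ is log-concave in $\{d>\ell\}$. Theorem \ref{thm:plane}, the planar examples of \cite{ACH} and scaling give
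\[
\sup_{\Omega\subset\R^2}\mathcal L(\Omega,\alpha)=L_*\alpha^{-1}\quad\text{for all }\alpha>0,\qquad\text{with }0<L_*<\infty.
\]
For $n\geq3$, every convex domain satisfies $\mathcal L(\Omega,\alpha)=O(\alpha^{-1/2})$, and the domain of Theorem \ref{thm:sharp} satisfies $\mathcal L(\Omega,\alpha)=\alpha^{-1/2+o(1)}$. The consequences for superlevel sets are stated in Corollary \ref{cor:level}. We do not determine the best constants, and we do not treat the torsion function.

Theorem \ref{thm:high} rests on an approximation result, which we state separately. The usual Dirichlet limit is replaced by the Dirichlet eigenfunction of an outer parallel body.

\begin{theorem}[Convergence rate on convex domains]\label{thm:approx}
Let $\Omega\subset\R^n$, $n\geq3$, be a bounded convex domain. Let $U$ be the first Dirichlet eigenfunction of $\Omega+B_{1/\alpha}(0)$, with $\max U=1$. There is $C$, depending only on $n$ and on the inradius and diameter of $\Omega$, such that for each $\alpha\geq C$ there is $m\in[C^{-1},C]$ with
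\[
\sum_{j=0}^2d^{\,j}\Big|D^j\Big(\frac{u^\alpha}U-m\Big)\Big|\leq C\Big(\frac1\alpha+\frac1{\alpha^2d^2}\Big)\qquad\text{in }\Omega.
\]
\end{theorem}

\subsection{Outline of the proofs}

Suppose that $n=2$ and that $D^2\log u^\alpha$ is singular at a point. Then $u^\alpha$ agrees there to second order with a solution of the form $w=Ae^{ax}\cos by$. Comparisons of this kind go back to Chen and Huang \cite{CH}, and were used at critical points by Chen \cite{Ch} and Sakaguchi \cite{Sa}. When $a=0$, convexity allows $\partial_\nu w+\alpha w$ at most four sign changes on the relevant boundary curve, which is too few for a contact of this order. When $a\neq0$, convexity no longer bounds the number of sign changes.

We replace the count by an integral identity, which comes from the similarity principle of Bers and Vekua \cite{Ve} and a multiplier of the type used in the Sturm--Hurwitz theorem. The main point is that the boundary measure in this identity has a doubling property, at the scales we need, with an absolute constant. The unwanted sign changes then contribute only a fraction $O(|a|/\alpha)$ of the total.

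For $n\geq3$, we start from the classical idea that $\alpha^{-1}$ is an extrapolation length. The error $\partial_\nu U+\alpha U$ is not pointwise small near an edge. However, the log-concavity of $U$ gives a one-sided bound for it, and an integration by parts turns this into a weighted $L^1$ bound of second order. Bogdan's estimates for the Green function \cite{Bo} then lead to Theorem \ref{thm:approx}, and the concavity estimate of \cite{AC} gives Theorem \ref{thm:high}.

The example rests on the following effect. Cutting off an edge to a depth below $\alpha^{-1}$ reduces the absorbing surface, and so acts as a positive source. If the depth of the cut is $x_3^2$, this source grows along the edge up to $|x_3|\approx\alpha^{-1/2}$. It produces two bumps with a dip between them.

Section 2 proves the planar nondegeneracy estimate, and Section 3 proves Theorem \ref{thm:approx}. The concavity theorems are deduced in Section 4. The example is constructed in Section 5.

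\section{Nondegeneracy for the Planar Problem}

\subsection{Notations}

This subsection applies in every dimension. We write $u=u^\alpha$ and $\lambda=\lambda^\alpha$. The gradient and the Hessian are denoted by $D$ and $D^2$, and $f\asymp g$ means $C^{-1}g\leq f\leq Cg$. The dependence of the generic positive constants $c,C$ is specified in each section.

Every bounded convex domain is a Hausdorff limit of smooth uniformly convex domains $\Omega_j$. For fixed $\alpha$, the first Robin eigenvalues converge, and the eigenfunctions are uniformly H\"older continuous and converge locally uniformly \cite[Proposition 3.2]{ACH}. By interior estimates they converge in $C^\infty_{\rm loc}(\Omega)$. The same is true for the Dirichlet problem. We may therefore prove our estimates on smooth domains, provided the constants do not depend on the smoothness.

If $f>0$ solves $\Delta f+\Lambda f=0$ in $B_\rho(x)$ with $\Lambda\geq0$, then $\Lambda\rho^2$ is at most the first Dirichlet eigenvalue of the unit ball. Hence Harnack's inequality holds with a constant depending only on $n$, and
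\begin{equation}\label{interior}
\rho|Df(x)|+\rho^2|D^2f(x)|\leq K_nf(x),\qquad K_n\geq1.
\end{equation}

We also use the following boundary estimates. Let $E$ be a convex domain and $z\in\overline E$, and suppose that $B_{\varepsilon\rho}(z_c)\subset E\cap B_\rho(z)$. If $f>0$ is harmonic in $E\cap B_{8\rho}(z)$ and vanishes on $\partial E\cap B_{8\rho}(z)$, then
\begin{equation}\label{carleson}
\sup_{E\cap B_{6\rho}(z)}f+\rho\sup_{E\cap B_{2\rho}(z)}|Df|\leq C(n,\varepsilon)f(z_c).
\end{equation}
The first bound is the Carleson estimate \cite{JK}, since $E\cap B_{8\rho}(z)$ is a Lipschitz domain with constants controlled by $n$ and $\varepsilon$. The second follows from the first, by a barrier in a supporting half-space and \eqref{interior}.

\begin{lemma}\label{lem:linear}
On every bounded convex domain, $u\leq\sqrt\lambda\,(d+\alpha^{-1})$.
\end{lemma}

\begin{proof}
We may assume that $\Omega$ is smooth. Let $\ell$ be the distance to a supporting hyperplane, let $b>\sqrt\lambda$, and set
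\[
\psi=\sin\big(\min\{b(\ell+\alpha^{-1}),\pi/2\}\big).
\]
Where $\psi<1$, we have $\Delta\psi+\lambda\psi<0$ and $|D\psi|<\alpha\psi$. The first inequality excludes an interior maximum of $u/\psi$ there, and the second excludes a boundary maximum. So $u/\psi$ attains its maximum where $\psi=1$, and $u\leq\psi\leq b(\ell+\alpha^{-1})$. Now minimize over $\ell$ and let $b\to\sqrt\lambda$.
\end{proof}

The rest of this section proves the next proposition. All constants in the proof are absolute. By scaling, it is enough to consider $\alpha=1$.

\begin{proposition}\label{prop:nondeg}
There is an absolute constant $c_*\in(0,10^{-4}]$ such that, if $\Omega\subset\R^2$ is smooth and uniformly convex and $\alpha=1$, then $\det D^2\log u\neq0$ wherever $|D\log u|\leq c_*$.
\end{proposition}

\subsection{The boundary identity}

Note that $u$ is smooth and positive on $\overline\Omega$. We argue by contradiction, and suppose that $|D\log u(z_0)|\leq c_*\leq10^{-4}$ and that $D^2\log u(z_0)$ is singular. Choose coordinates $z=x+iy$ such that $D^2\log u(z_0)e_1=0$, and set
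\[
a=\partial_x\log u(z_0),\qquad b=\sqrt{\lambda+a^2},\qquad q(y)=b\tan by.
\]
After a vertical translation, $|y_0|<\pi/(2b)$ and $q(y_0)=-\partial_y\log u(z_0)$. Thus
\begin{equation}\label{small}
|a|\leq c_*,\qquad|q(y_0)|\leq c_*.
\end{equation}
Let $w=Ae^{ax}\cos by$, where $A>0$ is chosen so that $w(z_0)=u(z_0)$. Both $\log w$ and $\log u$ solve $\Delta v+|Dv|^2+\lambda=0$. At $z_0$ they have the same value and the same gradient, and $e_1$ is in the kernel of both Hessians. By the equation, the Hessians coincide there.

We work in the convex domain
\[
\cO=\Omega\cap\{|y|<\pi/(2b)\},
\]
in which $w>0$. Its boundary consists of $\Gamma=\partial\Omega\cap\{|y|<\pi/(2b)\}$ and at most two horizontal segments. With $\partial=\frac12(\partial_x-i\partial_y)$, put $\Psi=u\,\partial(w/u)$. Since $\operatorname{div}(u^2D(w/u))=0$, we have
\begin{equation}\label{Psi}
\bar\partial\Psi=-(\partial\log u)\overline\Psi,\qquad\Psi=O(|z-z_0|^2).
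\end{equation}
Identify $\nu$ with $\nu_1+i\nu_2$. On $\partial\cO$ set
\[
g:=2\operatorname{Re}(\Psi\nu)=\partial_\nu w-w\,\partial_\nu\log u.
\]
Then $g<0$ on the horizontal segments, and
\begin{equation}\label{defk}
g=kw\quad\text{on }\Gamma,\qquad\text{where}\quad k:=k_0+a\nu_1,\quad k_0:=1-q\nu_2.
\end{equation}

The next lemma is the similarity principle, with an energy bound that does not depend on the domain.

\begin{lemma}\label{lem:sim}
There is a complex function $\sigma\in H^1(\cO)\cap C(\overline\cO)$, real on $\partial\cO$, such that $e^{-\sigma}\Psi$ is holomorphic and
\begin{equation}\label{energy}
\int_{\cO\cap B_{8\rho}(z)}|D\sigma|^2\leq C\qquad\text{for all }z\in\partial\cO,\ 0<\rho\leq1.
\end{equation}
\end{lemma}

\begin{proof}
Define $X_1+iX_2=2\bar\partial\Psi/\Psi$ where $\Psi\neq0$, and $X=0$ elsewhere. By \eqref{Psi}, $|X|\leq|D\log u|$. Let $\tau\in H^1_0(\cO)$ solve $\Delta\tau=\partial_xX_2-\partial_yX_1$. Since $X$ is bounded and $\cO$ is Lipschitz, $\tau\in W^{1,p}(\cO)$ for some $p>2$ \cite{JK2}. The field $(X_1+\tau_y,X_2-\tau_x)$ is curl free, so it equals $Ds$ for some $s\in W^{1,p}(\cO)$. Then $\sigma=s+i\tau$ is continuous on $\overline\cO$ and $2\bar\partial\sigma=X_1+iX_2$. It follows that $\bar\partial(e^{-\sigma}\Psi)=0$.

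Testing \eqref{Robin} with $\chi^2/u$ gives
\[
\int_\Omega\chi^2|D\log u|^2\leq4\int_\Omega|D\chi|^2+2\int_{\partial\Omega}\chi^2.
\]
A convex curve has length at most $2\pi r$ in a disc of radius $r$. Choosing a cutoff function $\chi$, we obtain $\int_{\cO\cap B_r(z)}|X|^2\leq C(1+r)$ for all $r>0$. With $\omega=(1+|\cdot-z|/\rho)^{-3/4}$ and norms in $L^2(\cO)$, this implies
\[
\|\omega X\|^2\leq C\sum_{j\geq0}2^{-3j/2}(1+2^j\rho)\leq C.
\]
Let $f=\omega\tau$. The domain $\cO$ lies in a half-plane whose boundary contains $z$. Wirtinger's inequality on the half-circles centered at $z$ therefore gives
\[
\|\tau D\omega\|\leq\tfrac34\big\|f/|\cdot-z|\big\|\leq\tfrac34\|Df\|.
\]
Testing the equation for $\tau$ with $\omega^2\tau$, we find
\[
\|Df\|^2-\|\tau D\omega\|^2\leq\|\omega X\|\big(\|Df\|+\|\tau D\omega\|\big).
\]
Hence $\|Df\|\leq4\|\omega X\|$ and $\|\omega D\tau\|\leq7\|\omega X\|$. As $|Ds|\leq|X|+|D\tau|$, this proves \eqref{energy}.
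\end{proof}

We now examine the sign of $g$. Define
\begin{align*}
N&=(\partial\cO\setminus\Gamma)\cup\big\{z\in\Gamma:q\nu_2>\max\{1+a\nu_1,|\nu_2|\}\big\},\\
Z&=\big\{z\in\Gamma:|q|\leq1,\ k_0<2|a||\nu_1|\big\}.
\end{align*}
Up to finitely many points, $N$ is the union of at most two disjoint arcs. To see this, write $\nu=(\sin\vartheta,\cos\vartheta)$ on the part of $\partial\cO$ where $\nu_2>0$. There the condition defining $N$ reads
\[
q(y)>\max\Big\{\frac{1+a\sin\vartheta}{\cos\vartheta},\,1\Big\},
\]
with $q=+\infty$ on the upper horizontal segment. The fraction has derivative $(a+\sin\vartheta)/\cos^2\vartheta$ and equals $1$ at $\vartheta=0$. So, as we move along $\partial\cO$ away from its top in either direction, the right side does not decrease, while the left side does not increase. This gives at most one arc. The part where $\nu_2<0$ is treated in the same way.

Let $\phi$ be a conformal map of $\cO$ onto the unit disc with $\phi(z_0)=0$. It extends to a homeomorphism of the closures. To an arc of $N$ whose image has endpoints $t_1,t_2$ we attach the function $\epsilon(t-t_1)(t-t_2)/t$. Here $|\epsilon|=1$ is chosen so that this function is real on the unit circle, negative inside the image arc, and positive outside it. Let $R$ be the product of these at most two functions, with $R=1$ if there is no arc. Set
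\[
d\mu=e^{-\sigma}|R\circ\phi|\,d\mathcal H^1=e^{-\sigma}\prod_j|\phi-t_j|\,d\mathcal H^1\qquad\text{on }\partial\cO,
\]
where the product has at most four factors. Finally, introduce the finite quantities
\[
I=\int_\Gamma|k|w\,d\mu,\qquad I_Z=\int_Z|\nu_1|w\,d\mu.
\]

\begin{lemma}\label{lem:identity}
We have $0<I\leq2|a|I_Z$.
\end{lemma}

\begin{proof}
By \eqref{small}, $k>0$ near the points of $\Gamma$ at height $y_0$. Hence $I>0$.

The function $R\circ\phi$ has a pole of order at most two at $z_0$. By \eqref{Psi} and Lemma \ref{lem:sim}, $e^{-\sigma}\Psi\,(R\circ\phi)$ is holomorphic in $\cO$ and continuous on $\overline\cO$. On the boundary, $\sigma$ and $R\circ\phi$ are real and $dz=i\nu\,d\mathcal H^1$. Cauchy's theorem gives
\begin{equation}\label{identity}
\int_{\partial\cO}e^{-\sigma}(R\circ\phi)\,g\,d\mathcal H^1=0.
\end{equation}
Since $g<0$ on $N$, the integrand can be negative only at points of $\Gamma\setminus N$ where $k<0$. At such a point $0<1+a\nu_1<q\nu_2\leq|\nu_2|$, so that $|q|\leq1$ and $0\leq k_0<|a||\nu_1|$. Thus the point belongs to $Z$, and $|k|\leq|a||\nu_1|$ there. By \eqref{identity}, the integral of the absolute value of the integrand is twice the integral of its negative part. The lemma follows.
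\end{proof}

\subsection{The doubling estimate}

\begin{lemma}\label{lem:doubling}
Let $z\in\partial\cO$ and $0<\rho\leq1$. Assume that $z_0\notin B_{10\rho}(z)$ and that $\cO\cap B_\rho(z)$ contains a disc $B_{\rho/4}(z_c)$. Then every arc $J\subset\partial\cO\cap B_{2\rho}(z)$ of length at least $\rho/50$ satisfies
\[
\mu\big(\partial\cO\cap B_{2\rho}(z)\big)\leq C\mu(J).
\]
\end{lemma}

\begin{proof}
After scaling by $\rho^{-1}$, the convex domain $\cO'=\cO\cap B_{8\rho}(z)$ is bi-Lipschitz equivalent to the unit disc with an absolute constant. Let $s=\operatorname{Re}\sigma$, and let $\bar s$ be its mean on $\cO'$. By \eqref{energy} and Trudinger's inequality, $\int_{\cO'}e^{2|s-\bar s|}\leq C\rho^2$. The $W^{1,1}$ trace inequality, applied to $e^{|s-\bar s|}$, gives
\begin{equation}\label{trudinger}
\int_{\partial\cO\cap B_{2\rho}(z)}e^{|\sigma-\bar s|}\,d\mathcal H^1\leq C\rho.
\end{equation}

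Next we control the factors $|\phi-t_j|$. Let $G=-\log|\phi|$ and $M=G(z_c)$. Since $|\phi'|\leq|DG|$, the estimate \eqref{carleson} yields
\begin{equation}\label{oscphi}
|\phi(p)-\phi(p')|\leq CM\qquad\text{for }p,p'\in\overline\cO\cap B_{2\rho}(z).
\end{equation}
Divide $J$ into fifteen consecutive arcs of equal length, and let $J'$ be any one of them. Its harmonic measure in $\cO$ is at least $c$ on $\partial B_{\rho/8}(z_c)$, because this is already true in $\cO'$. On the same circle, the Green function of $\cO$ with pole $z_c$ is at most $C$, by comparison with a supporting half-plane at $z$. We apply the maximum principle outside $B_{\rho/8}(z_c)$, evaluate at $z_0$, and use the symmetry of the Green function. This shows that the harmonic measure of $J'$ at $z_0$ is at least $cM$. In other words, $\phi(J')$ has length at least $cM$.

Group the fifteen arcs into five consecutive triples. The image of one triple contains no $t_j$ in its interior, and we now take $J'$ to be the middle arc of this triple. Then $|\phi-t_j|\geq cM$ on $J'$ for every $j$. Together with \eqref{oscphi}, this gives
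\[
\sup_{\partial\cO\cap B_{2\rho}(z)}|R\circ\phi|\leq C\inf_{J'}|R\circ\phi|.
\]
By \eqref{trudinger} and the Cauchy--Schwarz inequality, we also have
\[
\int_{\partial\cO\cap B_{2\rho}(z)}e^{-\sigma}\,d\mathcal H^1\leq C\rho e^{-\bar s}\leq C\int_{J'}e^{-\sigma}\,d\mathcal H^1.
\]
The last two estimates prove the lemma.
\end{proof}

\subsection{The error estimate}

\begin{lemma}\label{lem:error}
We have $I_Z\leq C\big(I+|a|I_Z\big)$.
\end{lemma}

\begin{proof}
On $Z$ we have $\frac12\nu_1^2\leq1-|\nu_2|\leq k_0<2|a||\nu_1|$. Hence
\[
|\nu_1|<4|a|,\qquad q\nu_2>0,\qquad1-8a^2<|q|\leq1\qquad\text{on }Z.
\]
By symmetry it suffices to estimate the integral over $Z_+=Z\cap\{\nu_2>0\}$. The upper part of $\partial\Omega$ is the graph of a concave function $f$, and $Z_+$ lies over an interval on which $|f'|\leq5|a|$.

Set $\rho_0=10^{-6}/(b^2+4)$ and let $z=(x_z,y_z)\in Z_+$. Since $q'=b^2+q^2$,
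\begin{equation}\label{qball}
|q-1|\leq10^{-4},\qquad q'\geq c/\rho_0,\qquad|D\log w|\leq2\qquad\text{in }B_{10\rho_0}(z).
\end{equation}
In particular, this disc lies in the strip $\{|y|<\pi/(2b)\}$, and by \eqref{small} it does not contain $z_0$. Let $\rho=\rho(z)$ be the largest number in $(0,\rho_0]$ such that the sector
\[
S=\big\{z+t\xi:0<t<\rho,\ |\xi|=1,\ \xi_2\leq-\tfrac1{10}\big\}
\]
is contained in $\Omega$. This number exists because $\langle\xi,\nu(z)\rangle<0$ for all these directions $\xi$. The sector contains a disc of radius $\rho/4$, so Lemma \ref{lem:doubling} applies.

Put $\eta=\sup\{|\nu_1(p)|:p\in Z_+\cap B_{\rho/4}(z)\}$. We claim that there is an arc $J(z)\subset\partial\Omega\cap B_{2\rho}(z)$, of length at least $\rho/50$, such that
\begin{equation}\label{goodarc}
\eta\leq C\big(|k|+|a||\nu_1|\mathbf 1_Z\big)\qquad\text{on }J(z),
\end{equation}
and such that, if $\rho<\rho_0$,
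\begin{equation}\label{whitney}
\rho/20\leq\dist(p,Z_+)\leq2\rho\qquad\text{for all }p\in J(z).
\end{equation}

\textbf{Case 1: $\rho<\rho_0$.} By maximality, $z+\rho\xi\in\partial\Omega$ for some unit vector with $\xi_2\leq-\frac1{10}$. Let $J(z)$ be an arc of length $\rho/50$ starting at this point. A point $p\in J(z)$ satisfies $|p-z|\leq1.02\rho$ and has height at most $y_z-0.08\rho$. Since $Z_+$ lies on a graph of slope at most $5|a|$, this gives \eqref{whitney}.

The unit vector $\xi'=(p-z)/|p-z|$ satisfies $\xi_2'\leq-\frac1{13}$, and $\langle\nu(p),\xi'\rangle\geq0$ by convexity. Therefore $|\nu(p)-e_2|\geq\frac1{13}$, that is, $1-\nu_2(p)\geq\frac1{338}$. By \eqref{qball},
\[
k(p)\geq1-\nu_2-|a|-|q-1|\geq\tfrac1{400},
\]
which proves \eqref{goodarc}.

\textbf{Case 2: $\rho=\rho_0$.} Choose $(x_1,y_1)\in Z_+\cap B_{\rho/4}(z)$ at which $|\nu_1|\geq\eta/2$. Suppose that $f'(x_1)\leq-\eta/2$; the case $f'(x_1)\geq\eta/2$ is symmetric. Let $J(z)$ be the graph of $f$ over $[x_1+\rho/4,x_1+\rho/2]$. On this interval $|x-x_z|\leq3\rho/4$. So $f$ is defined there, and its graph lies above $S$ and below the tangent line at $z$. In particular $J(z)\subset B_\rho(z)$.

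By concavity, $y\leq y_1-\eta\rho/8$ on $J(z)$. Then \eqref{qball} gives $0<q\leq1-c\eta$, and hence $k_0\geq c\eta$, on $J(z)$. By the definition of $Z$, we have $k_0\leq2|a||\nu_1|$ on $J(z)\cap Z$ and $k_0\leq2k$ on $J(z)\setminus Z$. This proves \eqref{goodarc}.

\smallskip
In both cases, Lemma \ref{lem:doubling}, \eqref{qball} and \eqref{goodarc} imply
\begin{equation}\label{localerror}
\int_{Z_+\cap B_{\rho/4}(z)}|\nu_1|w\,d\mu\leq C\eta\,w(z)\mu(J(z))\leq C\int_{J(z)}\big(|k|+|a||\nu_1|\mathbf 1_Z\big)w\,d\mu.
\end{equation}
By Vitali's lemma there are points $z_i\in Z_+$, with $\rho_i=\rho(z_i)$, such that the discs $B_{\rho_i/20}(z_i)$ are disjoint and the discs $B_{\rho_i/4}(z_i)$ cover $Z_+$. If $p\in J(z_i)$, then $|p-z_i|\leq2\rho_i$, and either $\rho_i=\rho_0$ or $\rho_i\asymp\dist(p,Z_+)$. By disjointness, each $p$ lies in at most $C$ of the arcs $J(z_i)$. Summing \eqref{localerror} over $i$ completes the proof.
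\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nondeg}]
If $c_*$ is small enough, Lemma \ref{lem:error} gives $I_Z\leq CI$. Lemma \ref{lem:identity} then gives $0<I\leq2Cc_*I$, which is impossible for small $c_*$.
\end{proof}

\section{Convergence in Higher Dimensions}

In this section we prove Theorem \ref{thm:approx}. By approximation we assume that $\Omega$ is smooth. Let $B_{r_0}(0)$ be a largest ball in $\Omega$. Constants depend only on $n$, a lower bound for $r_0$, and an upper bound for $\diam\Omega$. We assume that $\delta:=\alpha^{-1}$ is small in terms of these quantities.

Let $\Omega'=\Omega+B_\delta(0)$, and let $\Lambda$, $U$ and $G'$ be its first Dirichlet eigenvalue, its first eigenfunction and its Green function. Note that $d':=\dist(\cdot,\partial\Omega')=d+\delta$ in $\Omega$. The estimate of Andrews and Clutterbuck \cite[Theorem 1.5]{AC}, with the two points tending to each other, gives
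\begin{equation}\label{AC}
D^2\log U\leq-\pi^2(\diam\Omega')^{-2}I\qquad\text{in }\Omega'.
\end{equation}

Put $M(x,\rho)=\sup_{\Omega'\cap B_\rho(x)}U$. The function $U(x)e^{\sqrt\Lambda x_{n+1}}$ is harmonic in $\Omega'\times\R$. So \eqref{carleson} shows that $U\geq c$ in $B_{r_0/2}(0)$ and that, for $x\in\Omega'$ and $0<\rho\leq10\diam\Omega$,
\begin{equation}\label{Udouble}
M(x,2\rho)\leq CM(x,\rho),\qquad|DU|\leq C\rho^{-1}M(x,\rho)\quad\text{in }\Omega'\cap B_\rho(x).
\end{equation}

Bogdan's theorem \cite{Bo} states that
\[
G'(x,y)\asymp\varphi(x)\varphi(y)\varphi(P)^{-2}|x-y|^{2-n},\qquad\varphi=\min\{G'(0,\cdot),1\},
\]
with constants controlled by $n$, the Lipschitz character and the diameter. Here $P$ is a point with $|P-x|\leq Cr$ and $d'(P)\geq cr$, where $r=\max\{|x-y|,d'(x),d'(y)\}$. The boundary Harnack principle \cite{JK} in $\Omega'\times\R$ gives $\varphi\asymp U$. Also $U(P)\asymp M(x,|x-y|)$, by \eqref{carleson} and Harnack's inequality. Therefore
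\begin{equation}\label{green}
G'(x,y)\asymp\mathcal G(x,y):=\frac{U(x)U(y)}{M(x,|x-y|)^2}\,|x-y|^{2-n}.
\end{equation}

\subsection{The comparison estimates}

Let $G^\alpha$ be the Robin Green function of $-\Delta$ in $\Omega$.

\begin{lemma}\label{lem:compare}
We have $|\lambda-\Lambda|\leq C\delta$, and $u\leq CU$ in $\Omega$. Moreover, there is a constant $L$ such that, whenever $d(x)\geq L\delta$,
\[
G^\alpha(x,y)\leq C\mathcal G(x,y)\quad\text{for }y\in\overline\Omega,\qquad G^\alpha(x,y)\geq cU(x)\quad\text{for }y\in B_{r_0/4}(0).
\]
\end{lemma}

\begin{proof}
Let $K=2K_n$ and $t=1+K\delta/r_0$. By convexity,
\[
\Omega'\subset\Omega+B_{K\delta}(0)\subset t\Omega\subset t\Omega'.
\]
The function $V(x)=U(x/t)$ is the first Dirichlet eigenfunction of $t\Omega'$, with eigenvalue $\Lambda/t^2$. For $x\in\overline\Omega$, the segment from $x$ to $x/t$ has length at most $C\delta$ and stays at distance at least $\delta$ from $\partial\Omega'$. Hence $V\asymp U$ on $\overline\Omega$.

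By \eqref{interior}, $|DV|\leq\frac\alpha2V$ on $\partial\Omega$. Green's identity for $u$ and $V$ then gives $\lambda\geq\Lambda/t^2$. On the other hand, $\lambda$ is at most the first Dirichlet eigenvalue of $\Omega$, which is at most $t^2\Lambda$. Thus $|\lambda-\Lambda|\leq C\delta$.

Let $x_*$ be the maximum point of $V$, and set $\psi=(1+|x-x_*|^2)V$. Then $\partial_\nu\psi+\alpha\psi>0$ on $\partial\Omega$. By log-concavity, $\langle D\log V,x-x_*\rangle\leq\log V$, and so
\[
\Delta\psi+\lambda\psi\leq(C\delta+2n+4\log V)V<0\qquad\text{where }V<e^{-n}.
\]
The maximum of $u/\psi$ on $\overline\Omega$ is therefore attained where $V\geq e^{-n}$. This gives $u\leq e^n\psi\leq CU$.

Choose $L>K$ such that $|tx-x|\leq L\delta/2$ in $\Omega$, and let $d(x)\geq L\delta$. By \eqref{interior}, the Dirichlet Green function $G_{t\Omega'}(x,\cdot)$ satisfies $(\partial_\nu+\alpha)G_{t\Omega'}\geq0$ on $\partial\Omega$. The maximum principle gives $G_\Omega(x,\cdot)\leq G^\alpha(x,\cdot)\leq G_{t\Omega'}(x,\cdot)$. By \eqref{Udouble}, \eqref{green} and Harnack's inequality,
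\[
G_{t\Omega'}(x,y)=t^{2-n}G'(x/t,y/t)\leq C\mathcal G(x,y).
\]
For $y\in B_{r_0/4}(0)$, they also give $G_\Omega(x,y)\geq G'(tx,ty)\geq cU(tx)\geq cU(x)$.
\end{proof}

\subsection{The boundary estimate}

Set $g=\partial_\nu U+\alpha U$ on $\partial\Omega$. The pointwise bounds \eqref{Udouble} would give the next estimate with $\delta\rho$ in place of $\delta^2$. The gain comes from convexity.

\begin{lemma}\label{lem:flux}
For $x\in\Omega$ and $\delta\leq\rho\leq2\diam\Omega$,
\[
\int_{\partial\Omega\cap B_\rho(x)}U|g|\,d\mathcal H^{n-1}\leq C\delta^2\rho^{n-4}M(x,\rho)^2.
\]
\end{lemma}

\begin{proof}
All balls without a specified center are centered at $x$. The shell $\mathcal A=\Omega'\setminus\overline\Omega$ is foliated by the convex hypersurfaces $\Sigma_s=\{y+s\nu(y):y\in\partial\Omega\}$, $0<s<\delta$. The Jacobian of this parametrization is $\prod_i(1+s\kappa_i(y))$, where $\kappa_i\geq0$ are the principal curvatures. It is at least $1$ and is nondecreasing in $s$. We denote by $\nu$, $D_\Sigma$ and $H\geq0$ the normal, the tangential gradient and the sum of the principal curvatures of $\Sigma_s$.

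With $N=M(x,\rho)/\rho$, the estimate \eqref{Udouble} gives
\begin{equation}\label{shell}
|DU|\leq CN,\qquad U\leq C\delta N\qquad\text{in }\mathcal A\cap B_{4\rho}.
\end{equation}
Moving $\Sigma_s\cap B_{3\rho}$ outwards by a distance $\rho$ along the normals produces a piece of a convex hypersurface in $B_{4\rho}$. Its area is at most $C\rho^{n-1}$, and so
\begin{equation}\label{steiner}
\int_{\Sigma_s\cap B_{3\rho}}(1+\rho H)\leq C\rho^{n-1}.
\end{equation}

On a convex domain, $\int|D^2f|^2\leq\int(\Delta f)^2$ for $f\in H^2\cap H^1_0$ \cite[Chapter 3]{Gr}. Applied to $U$ times a cutoff function, this gives $\int_{\Omega'\cap B_{4\rho}}|D^2U|^2\leq CN^2\rho^{n-2}$. Along each normal segment, $D_\Sigma U$ vanishes at $s=\delta$, and its derivative is bounded by $|D^2U|$. Since the Jacobian is nondecreasing, we obtain
\begin{equation}\label{tangential}
\int_{\mathcal A\cap B_{3\rho}}|D_\Sigma U|^2\leq\delta^2\int_{\mathcal A\cap B_{4\rho}}|D^2U|^2\leq C\delta^2N^2\rho^{n-2}.
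\end{equation}

Let $y\in\partial\Omega$. Since $U(y+\delta\nu)=0$, Taylor's formula gives
\[
g(y)=-\int_0^\delta(1-s/\delta)\,U_{\nu\nu}(y+s\nu)\,ds.
\]
Harnack's inequality and the Hopf barrier in $B_\delta(y)\subset\Omega'$ show that $(1-s/\delta)U(y)\leq CU(y+s\nu)$. Take a cutoff function $\chi$ equal to $1$ on $B_{2\rho}$ and supported in $B_{3\rho}$, with $|D\chi|\leq C/\rho$. Writing
\[
T=\Delta U-U_{\nu\nu}=\Delta_\Sigma U+H\partial_\nu U,
\]
we arrive at
\begin{equation}\label{fluxT}
\int_{\partial\Omega\cap B_\rho}U|g|\leq C\int_{\mathcal A}\chi^2U|U_{\nu\nu}|\leq C\int_{\mathcal A}\chi^2\big(\Lambda U^2+U|T|\big).
\end{equation}

Now $T$ is the trace of $D^2U$ on $\nu^\perp$. The log-concavity of $U$ gives $UT\leq|D_\Sigma U|^2$, and hence
\[
U|T|\leq2|D_\Sigma U|^2-UT.
\]
Integrating by parts on each $\Sigma_s$, we obtain
\[
\int_{\mathcal A}\chi^2U|T|\leq\int_{\mathcal A}\big(4\chi^2|D_\Sigma U|^2+U^2|D\chi|^2+\chi^2HU|DU|\big).
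\]
By \eqref{shell}--\eqref{tangential} and $\delta\leq\rho\leq C$, each term on the right, and also $\int_{\mathcal A}\chi^2\Lambda U^2$, is at most $C\delta^2N^2\rho^{n-2}$. The lemma follows from \eqref{fluxT}.
\end{proof}

\subsection{The quotient estimate}

We conclude with a version of Doeblin's argument for positive kernels.

\begin{proof}[Proof of Theorem \ref{thm:approx}]
Set
\[
h=\frac uU,\qquad\psi=\frac{\delta^2}{(d+\delta)^2},\qquad\Omega^1=\{d\geq L\delta\},\qquad B=B_{r_0/4}(0).
\]
By Lemma \ref{lem:compare}, $0<h\leq C_0$ for some $C_0\geq1$. For $x\in\Omega^1$ define
\[
Qf(x)=\frac\Lambda{U(x)}\int_\Omega G^\alpha(x,y)U(y)f(y)\,dy.
\]
Then $h=(\lambda/\Lambda)Qh$. By Lemma \ref{lem:compare}, $Qf\geq c\int_Bf$ whenever $f\geq0$.

Green's formula gives $U(x)=\Lambda\int_\Omega G^\alpha U+\int_{\partial\Omega}G^\alpha g$. We apply Lemmas \ref{lem:compare} and \ref{lem:flux} on the sets $\{\rho\leq|y-x|<2\rho\}$ with $\rho=2^jd(x)$, and use \eqref{Udouble}. This yields
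\begin{equation}\label{Q1}
|Q1(x)-1|\leq C\sum_{j\geq0}\frac{\delta^2}{(2^jd(x))^2}\leq C\psi(x).
\end{equation}
By \eqref{Udouble}, we also have $U(y)\leq CM(x,|x-y|)\min\{1,d'(y)/|x-y|\}$. Hence
\begin{equation}\label{Qpsi}
Q\psi(x)\leq C\int_\Omega|x-y|^{1-n}\frac{\delta^2}{d'(y)}\,dy\leq C\delta.
\end{equation}
From \eqref{Q1} and $|\lambda-\Lambda|\leq C\delta$ we get a constant $C_1$ such that, for all $m'\in[0,2C_0]$,
\begin{equation}\label{almost}
|h-m'-Q(h-m')|\leq C_1(\delta+\psi)\qquad\text{in }\Omega^1.
\end{equation}

Let $A=\max\{C_1,3C_0(L+1)^2\}$, and put
\[
m_+=\max_{\overline\Omega}(h-A\psi),\qquad m_-=\min_{\overline\Omega}(h+A\psi),\qquad m=\frac1{|B|}\int_Bh.
\]
Outside $\Omega^1$ we have $A\psi\geq3C_0$. At a maximum point of $u$ we have $h\geq1$, and $A\psi\leq\frac12$ by Lemma \ref{lem:linear}. Therefore $m_+\in[\frac12,C_0]$ and $m_-\in[0,2C_0]$, and these values are attained at points $x_\pm\in\Omega^1$.

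The function $F=m_++A\psi-h$ is nonnegative and vanishes at $x_+$. By \eqref{almost},
\[
A\psi(x_+)\leq AQ\psi(x_+)-QF(x_+)+C_1\big(\delta+\psi(x_+)\big).
\]
Using \eqref{Qpsi} and $A\geq C_1$, we find $c\int_BF\leq QF(x_+)\leq C\delta$. Thus $m_+\leq m+C\delta$. The same argument, applied to $h+A\psi-m_-$ at $x_-$, gives $m_-\geq m-C\delta$. Consequently $\frac14\leq m\leq C_0$ and
\[
|h-m|\leq C(\delta+\psi)\qquad\text{in }\Omega.
\]

Finally, $v=u-mU$ solves $\Delta v+\lambda v=m(\Lambda-\lambda)U$. Interior estimates in $B_{d(x)/2}(x)$, together with \eqref{interior} for $U$, give
\[
|v|+d|Dv|+d^2|D^2v|\leq C(\delta+\delta^2d^{-2})U.
\]
Since $h-m=v/U$, another use of \eqref{interior} completes the proof.
\end{proof}

\section{From the estimates to concavity}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
By scaling we take $\alpha=1$. Put $v=\log u$.

\textbf{Case 1: $\Omega$ is smooth and uniformly convex.} On $\partial\Omega$ we have $|Dv|\geq1$. By Proposition \ref{prop:nondeg}, the map
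\[
Dv:\{|Dv|<c_*\}\longrightarrow B_{c_*}(0)
\]
is a proper local diffeomorphism, and hence a finite covering. The number of sheets is the number of critical points of $u$. This number is one, as is known from \cite{DG}. It can also be seen by deforming $\Omega$ to a disc through smooth uniformly convex domains. The eigenfunction varies continuously in $C^2$ up to the boundary, and its critical points stay in the interior and are nondegenerate by Proposition \ref{prop:nondeg}. So their number is the same as for the disc.

Let $p=Dv(x)$ with $|p|<c_*$. The function $v-\langle p,\cdot\rangle$ has negative outer normal derivative, so it attains its maximum in $\Omega$. Its only critical point is $x$. This proves \eqref{support} and $D^2v(x)\leq0$. By Proposition \ref{prop:nondeg}, $D^2v(x)<0$.

\textbf{Case 2: $\Omega$ is an arbitrary convex domain.} Let $v_j$ be the corresponding functions on smooth uniformly convex domains $\Omega_j\to\Omega$. If $|Dv(x)|<c_*$, then Case 1 applies to $v_j$ in a fixed neighborhood of $x$ for large $j$. In the limit we obtain \eqref{support} and $D^2v(x)\leq0$.

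Suppose that $D^2v(x)\xi=0$ for some unit vector $\xi$. The analytic function $f=\langle Dv,\xi\rangle$ satisfies $\Delta f+2\langle Dv,Df\rangle=0$ and $Df(x)=0$. If $f$ is not constant, the Taylor series of $f-f(x)$ begins with a harmonic polynomial of degree $l\geq2$. Then $x$ is an isolated zero of $Df$ of index $1-l\neq0$. So $D^2v_j\,\xi$ has a zero near $x$ for large $j$, contrary to Case 1.

If $f$ is constant, then in coordinates with $\xi=e_1$ we have $u=Ae^{ax_1}\cos(bx_2+b')$. Thus $u$ is smooth up to the boundary, and $Dv$ is constant on the horizontal chord through $x$. Hence $|Du|<u$ near the endpoints of this chord, which contradicts the boundary condition. We conclude that $D^2v(x)<0$.

\smallskip
Finally, \eqref{interior} gives $|Dv|\leq K_2/d$. The last assertion follows with $C_*=2K_2/c_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}]
We may assume that $\alpha$ is large, since otherwise the set in the statement is empty for large $C$. Let $A\geq1$ and $d(x)\geq A\alpha^{-1/2}$. By Theorem \ref{thm:approx}, $u/U\geq m/2$ at $x$ and
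\[
|D^2\log u(x)-D^2\log U(x)|\leq\frac C{\alpha\,d(x)^2}\leq\frac C{A^2}.
\]
By \eqref{AC}, $D^2\log U\leq-2(\diam\Omega)^{-2}I$ for large $\alpha$. It remains to choose $A$ large.
\end{proof}

\begin{corollary}[Convex superlevel sets]\label{cor:level}
Let $\Omega\subset\R^n$ be a bounded convex domain and $\alpha>0$. The set $\{u^\alpha>t\}$ is convex if $n=2$ and $t\geq(C_*+1)\sqrt{\lambda^\alpha}/\alpha$, or if $n\geq3$ and $t\geq C(\Omega)\alpha^{-1/2}$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:linear}, $\{u>t\}\subset\{d>t/\sqrt\lambda-\alpha^{-1}\}$. So $\{u>t\}$ is empty or lies in the convex set on which Theorem \ref{thm:plane} or \ref{thm:high} gives log-concavity.
\end{proof}

\section{Optimality of the Exponent}

It suffices to prove Theorem \ref{thm:sharp} for $n=3$. Indeed, the first Robin eigenfunction of $\Omega\times(-1,1)^{n-3}$ is the product of those of the factors. We may also assume that $\frac12<\gamma<1$. As before, $\delta=\alpha^{-1}$.

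\subsection{The domain}

Let $P\subset\R^2$ be the interior of the convex hull of the points $e^{i\vartheta}$, where $\vartheta$ runs over $0$ and all the numbers $2^{-j}$ and $\frac32\,2^{-j}$, $j\geq0$. Define
\[
\Omega=(P\times\R)\cap B_1(0)\subset\R^3.
\]
For $j\geq1$, the vertex of $P$ with $\vartheta=\frac32\,2^{-j}$ has interior angle $\theta=\pi-2^{-j-1}$. Its bisector passes through the center of the ball, and the vertical line through it is tangent to the ball.

Fix $\kappa$ with
\begin{equation}\label{kappa}
1<\kappa<\frac{1+\gamma}{2-\gamma}.
\end{equation}
This is possible exactly because $\gamma>\frac12$. Let $\mathcal C$ be the circular cone with axis $e_1$ that carries a positive harmonic function, homogeneous of degree $\kappa$ and zero on $\partial\mathcal C$. Its half-opening is less than $\pi/2$. Fix $j$ so large that this half-opening is less than $\theta/2$.

We move the $j$-th vertex to the origin, with bisector $e_1$, and write $y=(y',y_3)$. Then $\Omega$ is symmetric in $y_3$ and is contained in the wedge
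\[
W=\{y\in\R^3:|y_2|<y_1\tan(\theta/2)\}.
\]
Near the origin it coincides with $W\cap B_1(e_1)$. From now on, constants may depend on $\gamma,\kappa$ and $j$, but not on $\alpha$. For some $s_0>0$,
\begin{equation}\label{cone}
y+(\mathcal C\cap B_{s_0}(0))\subset\Omega\qquad\text{for all }y\in\overline\Omega\cap B_{s_0}(0).
\end{equation}
Let $\Gamma=\partial\Omega\cap W$. Near the origin, $\Gamma$ is given by $2y_1=|y|^2$ and $|y_2|<y_1\tan(\theta/2)$, and its normal is $\nu=y-e_1$. It is a double cusp whose width at height $y_3$ is comparable to $y_3^2$. In particular,
\begin{equation}\label{cusp}
|y'|\leq C|y|^2\quad\text{on }\Gamma,\qquad\mathcal H^2(\Gamma\cap B_s(0))\leq Cs^3\quad\text{for all }s>0.
\end{equation}

\subsection{Estimates in the wedge}

We call $f$ \emph{Robin harmonic} in $W\cap B_s(y)$ if it is an $H^1$ weak solution of $\Delta f=0$ there, with $\partial_\nu f+\alpha f=0$ on $\partial W\cap B_s(y)$. Put
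\[
\beta=\pi/\theta\in(1,2),\qquad a_\theta=1/\sin(\theta/2)>1.
\]

\begin{lemma}\label{lem:wedge}
The following estimates hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $p$ lie on the edge of $W$, and let $f>0$ be Robin harmonic in $W\cap B_\delta(p)$. Then in $W\cap B_{\delta/2}(p)$,
\[
|Df|\leq C\alpha f,\qquad\partial_1f\geq\big(a_\theta-C(|y'|/\delta)^{\beta-1}\big)\alpha f.
\]
\item Let $y\in\overline W$ and $s\geq8\delta$. If $f$ is Robin harmonic in $W\cap B_s(y)$ and $|f|\leq1$, then
\[
|\partial_3^2f(y)|+\delta|D\partial_3^2f(y)|\leq C(|y'|+\delta)s^{-3}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By scaling, let $\alpha=\delta=1$. The problem is invariant under translations in $y_3$, so difference quotients show that $\partial_3f$ is again Robin harmonic. The boundary term has a favorable sign in Caccioppoli's inequality and in Moser's iteration. Hence, for all $s>0$,
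\begin{equation}\label{d3}
\sup_{W\cap B_{3s/4}(y)}|\partial_3^lf|\leq C_ls^{-l}\sup_{W\cap B_s(y)}|f|.
\end{equation}

Since $\nu_1=-\sin(\theta/2)$ on both faces, $F=e^{-a_\theta y_1}f$ satisfies the Neumann condition on $\partial W$. On each horizontal section it solves
\[
(\partial_1^2+\partial_2^2)F+2a_\theta\partial_1F=-a_\theta^2F-\partial_3^2F,
\]
and the right side is locally bounded by \eqref{d3}. We use the variable $\zeta=(y_1+iy_2)^\beta$, which maps the section onto a half-plane, and reflect evenly. The new equation has a drift of size $O(|\zeta|^{1/\beta-1})$ and a right side of size $O(|\zeta|^{2/\beta-2})$. As $\beta<2$, both lie in $L^{2+\varepsilon}_{\rm loc}$ for some $\varepsilon>0$. The interior $W^{2,2+\varepsilon}$ estimate bounds the gradient in $\zeta$. Returning to $y$, we get
\[
|\partial_1F|+|\partial_2F|\leq C|y'|^{\beta-1}\sup_{W\cap B_{3/4}(p)}|f|\qquad\text{in }W\cap B_{1/2}(p).
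\]
Together with \eqref{d3} and Harnack's inequality for the Neumann problem, this proves (i). With the usual estimates away from the edge, it also shows that every Robin harmonic function satisfies
\begin{equation}\label{lip}
|Df(y)|\leq C\sup_{W\cap B_1(y)}|f|\qquad\text{for all }y\in\overline W.
\end{equation}

If $|y'|\geq s/8$, then (ii) follows from \eqref{d3} and \eqref{lip}. Otherwise let $p=(0,0,y_3)$ and $\rho=s/4$, and consider
\[
\psi(x)=\rho^{-2}\big(|x-p|^2+3x_1(\rho-x_1)+5\rho\big).
\]
This function is harmonic, $|D\psi|\leq\psi$ in $W\cap B_\rho(p)$, and $\psi\geq1$ on $W\cap\partial B_\rho(p)$. By \eqref{d3} and the maximum principle, $|\partial_3^2f|\leq Cs^{-2}\psi$ in $W\cap B_\rho(p)$. Since $\psi\leq C(|y'|+1)/s$ in $W\cap B_1(y)$, we obtain (ii) by applying \eqref{lip} to $\partial_3^2f$.
\end{proof}

Let $\eta>0$ be a small constant, to be fixed in Lemma \ref{lem:kernel}, and set
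\[
r=2\delta^\gamma,\qquad t=\eta\delta^{1/2},\qquad x^0=(r,0,0),\qquad x^\pm=(r,0,\pm t).
\]
As $\delta\to0$ we have $\delta\ll r\ll t$. For small $\delta$, the segment $[x^-,x^+]$ lies in $\{d\geq\delta^\gamma\}$.

Let $G$ be the minimal positive Robin Green function of $W$. It is invariant under simultaneous translation of both variables along the edge. For $x\in[x^-,x^+]$, let $G_0(x,\cdot)$ be the Dirichlet Green function of the half-space $\{y_1>-3\delta\}$. It is positive and harmonic in $B_{3\delta}(y)$ for each $y\in\partial W$. So $|DG_0|\leq\alpha G_0$ on $\partial W$, and therefore $G\leq G_0$. This gives
\begin{equation}\label{Gupper}
G(x,y)\leq\frac{Cr}{|x-y|^2},\qquad G(x,y)\leq\frac{Cr(y_1+\delta)}{|x-y|^3}.
\end{equation}
By \eqref{lip}, $G(x,\cdot)$ is Lipschitz away from its pole. Both $u$ and $G$ satisfy the Robin condition on $\partial\Omega\cap\partial W$, so Green's formula in $\Omega$ reads
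\begin{equation}\label{repr}
u(x)=\lambda\int_\Omega G(x,y)u(y)\,dy+\int_\Gamma\mathcal K(x,y)u(y)\,d\mathcal H^2(y),
\end{equation}
where $\mathcal K=-(\partial_{\nu(y)}+\alpha)G$. The next lemma says that the narrow part of the cusp acts as a positive source.

\begin{lemma}\label{lem:kernel}
Let $\Gamma_0=\Gamma\cap B_{2t}(0)$ and $\Gamma_1=\Gamma_0\cap\{|y_3-t|\leq r\}$. One can fix $\eta>0$ so that, for small $\delta$,
\begin{equation}\label{Kpos}
\mathcal K(x,y)\asymp\alpha G(x,y)\qquad\text{for }x\in[x^-,x^+],\ y\in\Gamma_0.
\end{equation}
Moreover,
\begin{equation}\label{lower}
u(y)\geq c\delta^\kappa,\qquad G(x^+,y)\geq cr^{-1}(\delta/r)^\kappa\qquad\text{for }y\in\Gamma_1.
\end{equation}
\end{lemma}

\begin{proof}
On $\Gamma_0$ we have $\nu=y-e_1$, and $|y'|\leq C\eta^2\delta$ by \eqref{cusp}. Lemma \ref{lem:wedge}(i) gives $|\mathcal K|\leq C\alpha G$ and
\[
\mathcal K=\partial_1G-\langle y,DG\rangle-\alpha G\geq\big(a_\theta-1-C\eta^{2(\beta-1)}-Ct\big)\alpha G,
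\]
with $C$ independent of $\eta$. Since $a_\theta>1$, we can fix $\eta$ so small that \eqref{Kpos} holds.

Let $y\in\Gamma_1$ and $z=y+\delta e_1$. By Lemma \ref{lem:linear}, the maximum points of $u$ stay away from $\partial\Omega$. Harnack's inequality then bounds $u$ from below on compact subsets of $\Omega$, uniformly for large $\alpha$. The Dirichlet Green function of a truncated cone $\mathcal C\cap B_s(0)$ decays at the rate $\kappa$ along the axis. Comparing the superharmonic function $u$ with it in the cone \eqref{cone}, we get $u(z)\geq c\delta^\kappa$.

Similarly, $G(x^+,\cdot)$ is superharmonic and dominates the Dirichlet Green function of $W$. It is thus at least $c/r$ on a ball of radius $cr$ about $y+re_1$. The same comparison in $y+(\mathcal C\cap B_{2r}(0))$ gives $G(x^+,z)\geq cr^{-1}(\delta/r)^\kappa$.

It remains to pass from $z$ to $y$. Let $(f,E)$ be either $(u,\Omega)$ or $(G(x^+,\cdot),W)$. Since $B_{\delta/2}(z)\subset E$, convexity gives $\langle p-z,\nu(p)\rangle\geq\delta/2$ for $p\in\partial E$. Hence the subharmonic function $\psi=|\cdot-z|^{-8}-(2\delta)^{-8}$ satisfies $\partial_\nu\psi+\alpha\psi\leq0$ on $\partial E\cap B_{2\delta}(z)$. Harnack's inequality and the maximum principle in $E\cap(B_{2\delta}(z)\setminus\overline{B_{\delta/4}(z)})$ give $f\geq c\delta^8f(z)\psi$ there. In particular $f(y)\geq cf(z)$.
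\end{proof}

\subsection{The second difference estimate}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
For a function $F$ of $x$, write
\[
[F]=F(x^+)+F(x^-)-2F(x^0).
\]
By symmetry $u(x^+)=u(x^-)$, so it is enough to prove that $[u]>0$. We estimate the contributions to \eqref{repr} in turn. The eigenvalue $\lambda$ is bounded uniformly in $\alpha$, so Lemma \ref{lem:linear} gives
\[
u(y)\leq C(|y|+\delta)\quad\text{in }\Omega,\qquad u\leq C\delta\quad\text{on }\Gamma.
\]

Let $|y|\geq2t$. For $x\in[x^-,x^+]$, the bound \eqref{Gupper} gives $G(x,\cdot)\leq Cr|y|^{-2}$ in $W\cap B_{|y|/10}(y)$. Since $\partial_{x_3}^2G=\partial_{y_3}^2G$, Lemma \ref{lem:wedge}(ii) yields
\[
\big|[G(\cdot,y)]\big|+\delta\big|[\mathcal K(\cdot,y)]\big|\leq Ct^2r\,(|y'|+\delta)|y|^{-5},
\]
where the second term is included only for $y\in\Gamma$. In this region $|y'|+\delta\leq C|y|$, and on $\Gamma$ we have $|y'|+\delta\leq C|y|^2$ by \eqref{cusp}. The contribution of $\{|y|\geq2t\}$ to $[u]$ is therefore bounded in absolute value by
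\[
Ct^2r\Big(\int_{\Omega\setminus B_{2t}(0)}\frac{dy}{|y|^3}+\int_{\Gamma\setminus B_{2t}(0)}\frac{d\mathcal H^2}{|y|^3}\Big)\leq C\delta r\log\frac1\delta.
\]

In $\Omega\cap B_{2t}(0)$ we have $u\leq Ct$. By the first bound in \eqref{Gupper}, the volume integral over this set contributes at most $Ct^2r\leq C\delta r$ in absolute value.

It remains to consider $\Gamma_0$. There $y_1\leq C\delta$ and $|x^0-y|\geq c(r+|y|)$. By \eqref{Kpos}, \eqref{Gupper} and \eqref{cusp},
\[
\int_{\Gamma_0}\mathcal K(x^0,y)u(y)\,d\mathcal H^2\leq C\delta r\int_{\Gamma_0}\frac{d\mathcal H^2}{(r+|y|)^3}\leq C\delta r\log\frac1\delta.
\]
The kernels $\mathcal K(x^\pm,\cdot)$ are positive on $\Gamma_0$, and $\mathcal H^2(\Gamma_1)\geq ct^2r\geq c\delta r$. So Lemma \ref{lem:kernel} gives
\[
\int_{\Gamma_0}\big(\mathcal K(x^+,y)+\mathcal K(x^-,y)\big)u(y)\,d\mathcal H^2\geq c\,\alpha\cdot r^{-1}(\delta/r)^\kappa\cdot\delta^\kappa\cdot\delta r=c\,\delta^{2\kappa}r^{-\kappa}.
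\]

Adding these estimates and recalling that $r=2\delta^\gamma$, we obtain
\[
[u]\geq c\,\delta^{\kappa(2-\gamma)}-C\delta^{1+\gamma}\log\frac1\delta.
\]
By \eqref{kappa}, the right side is positive for all sufficiently small $\delta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} B. Andrews and J. Clutterbuck, Proof of the fundamental gap conjecture, \emph{J. Amer. Math. Soc.} 24 (2011), 899--916.

\bibitem{ACH} B. Andrews, J. Clutterbuck and D. Hauer, Non-concavity of the Robin ground state, \emph{Camb. J. Math.} 8 (2020), 243--310; arXiv:1711.02779.

\bibitem{Bo} K. Bogdan, Sharp estimates for the Green function in Lipschitz domains, \emph{J. Math. Anal. Appl.} 243 (2000), 326--337.

\bibitem{BL} H. J. Brascamp and E. H. Lieb, On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation, \emph{J. Funct. Anal.} 22 (1976), 366--389.

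\bibitem{CaF} L. A. Caffarelli and A. Friedman, Convexity of solutions of semilinear elliptic equations, \emph{Duke Math. J.} 52 (1985), 431--456.

\bibitem{CS} L. A. Caffarelli and J. Spruck, Convexity properties of solutions to some classical variational problems, \emph{Comm. Partial Differential Equations} 7 (1982), 1337--1379.

\bibitem{Ch} J.-T. Chen, Uniqueness of minimal point and its location of capillary free surfaces over convex domain, \emph{Ast\'erisque} 118 (1984), 137--143.

\bibitem{CH} J.-T. Chen and W.-H. Huang, Convexity of capillary surfaces in the outer space, \emph{Invent. Math.} 67 (1982), 253--259.

\bibitem{CF} G. Crasta and I. Fragal\`a, Concavity properties of solutions to Robin problems, \emph{Camb. J. Math.} 9 (2021), 177--212.

\bibitem{DG} F. De Regibus and M. Grossi, On the critical points of solutions of Robin boundary problems, arXiv:2409.06576.

\bibitem{Gr} P. Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, Boston, 1985.

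\bibitem{JK} D. Jerison and C. E. Kenig, Boundary behavior of harmonic functions in non-tangentially accessible domains, \emph{Adv. Math.} 46 (1982), 80--147.

\bibitem{JK2} D. Jerison and C. E. Kenig, The inhomogeneous Dirichlet problem in Lipschitz domains, \emph{J. Funct. Anal.} 130 (1995), 161--219.

\bibitem{Ko} N. J. Korevaar, Convex solutions to nonlinear elliptic and parabolic boundary value problems, \emph{Indiana Univ. Math. J.} 32 (1983), 603--614.

\bibitem{Sa} S. Sakaguchi, Uniqueness of the critical point of the solutions to some semilinear elliptic boundary value problems in $\R^2$, \emph{Trans. Amer. Math. Soc.} 319 (1990), 179--190.

\bibitem{SSZ} S. Shi, S. Sun and Y. Zhang, Power concavity and log-concavity for large-parameter Robin $2$-Hessian problems, arXiv:2611.00836.

\bibitem{Ve} I. N. Vekua, \emph{Generalized Analytic Functions}, Pergamon Press, Oxford, 1962.

\bibitem{YZ} D. Ye and D. Zhang, Concavity properties of Robin solutions on $C^{3,1}$ uniformly convex domains, arXiv:2609.06223.

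\end{thebibliography}

\end{document}
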